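\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reduced matrices and simple $U(\mathfrak h)$-free modules]
{Reduced matrices and simple $U(\mathfrak h)$-free modules of rank 2 over $\mathfrak{sl}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Grantcharov--Nguyen--Zhao
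classification of the simple $U(\mathfrak h)$-free $\mathfrak{sl}(2)$-modules of
rank $2$ and scalar type, including the isomorphism criterion. The twisted
conjugacy classes in $\GL_2(\C[h])$ are determined by division with remainder and
a comparison of degrees, without Cohn's standard form.
\end{abstract}

\maketitle

\section{Introduction}

Block \cite{Bl} described the simple $\mathfrak{sl}(2)$-modules in terms of
irreducible elements of a skew polynomial ring. Explicit lists are available only
for special classes of modules. One such class consists of the modules that are
free of finite rank over $U(\mathfrak h)=\C[h]$, where $\mathfrak h=\C h$ is a
Cartan subalgebra. Those of rank $1$ were classified by Nilsson \cite{Ni}. For
higher rank see \cite{MP,GNZ2}, and for torsion-free modules see \cite{GKM,MX}.

In rank $2$, Grantcharov, Nguyen and Zhao \cite{GNZ1} classified the simple modules
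of \emph{scalar type}, that is, those for which the matrix of $f$ has scalar Smith
normal form. The scalar-type modules are denoted by $M(\alpha,\mathbf a,K)$, where
\[
\alpha\in\C,\qquad \mathbf a\in\{(2,0,0),(0,2,0),(0,0,2)\},\qquad K\in\GL_2(\C[h]).
\]
Up to isomorphism they depend on $K$ only through its class under
\emph{$\sigma^{-1}$-similarity}, $K\sim P(h)^{-1}KP(h+1)$. The purpose of this paper
is to give a simpler proof of the classification, which consists of the following
statements \cite[Theorems 3.10, 4.3 and 4.12]{GNZ1}.

\smallskip
\noindent{\bf (1) The set $\mathcal S$.}
Let $\mathcal S$ be the set of $K\in\GL_2(\C[h])$ that are not $\sigma^{-1}$-similar
to any constant diagonal matrix. Then $K\in\mathcal S$ if and only if
\[
K\sim\diag(\beta_1,\beta_2)E(u_1)\cdots E(u_k),\qquad
E(u):=\begin{pmatrix}u&1\\-1&0\end{pmatrix},
\]
for some $k\geq1$, $\beta_1,\beta_2\in\C^*$ and $u_i\in\C[h]\setminus\C$
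(Theorem~\ref{thm-S}).

\smallskip
\noindent{\bf (2) Simplicity and isomorphisms.}
The module $M(\alpha,\mathbf a,K)$ is simple if and only if $K\in\mathcal S$ and, in
case $\mathbf a=(0,2,0)$, also $\alpha\notin1+\frac12\Z_{\geq0}$
(Theorem~\ref{thm-simple}). For fixed $\alpha$ and $\mathbf a$, two tuples
$(\beta_1,\beta_2,u_1,\dots,u_k)$ give isomorphic modules if and only if they have
the same length and lie in one orbit of $G=\C^*\rtimes\Z$. Theorem~\ref{thm-iso}
proves this and also compares different $\alpha$ and $\mathbf a$. There the statement
in \cite{GNZ1} needs a small correction (Remark~\ref{rem-correction}).

\smallskip
The proof in \cite{GNZ1}, which is the only one we know of, starts from the existence
and uniqueness of Cohn's standard form \cite{Co}. It writes the conjugating matrix $P$
in that form and follows the cancellations in $P(h)^{-1}KP(h+1)$, using a length
formula with twelve cases. Submodules of rank $2$ are then excluded by solving a
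determinant equation, case by case, for the possible Smith normal forms.

We work instead with a condition on degrees. Call a matrix in $\GL_2(\C[h])$
\emph{reduced} if its upper left entry has larger degree than both off-diagonal
entries. Reduced matrices form a monoid, and the nonconstant ones are exactly the
products in (1). A minimal choice produces a reduced matrix in every class
(Proposition~\ref{prop-exist}). The key point is Proposition~\ref{prop-key}: \emph{if
$P$ is a $\sigma^{-1}$-similarity between two reduced matrices, not both constant,
then $P$ or $P^{-1}$ is itself reduced.} This is read off from two matrix entries. It
moves the whole problem into the monoid, where degrees add and no cancellation occurs.
Apart from linear algebra over $\C[h]$, we use only the basic facts on
finite-dimensional $\mathfrak{sl}(2)$-modules. The list of standard forms of the
matrices outside $\mathcal S$ in \cite[Theorem 3.15]{GNZ1} concerns nonsimple modules.
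It is not needed for the classification and we do not reprove it.

Several ingredients are not new. The use of reduced matrices and their cycles is
modeled on Gauss's reduction theory for $\GL_2(\Z)$; see \cite{Ka}. Its analogue over
polynomial rings goes back to Artin \cite{Ar}, and was applied to ordinary conjugacy
in \cite{GI}. Lemma~\ref{lem-monoid} is the continued fraction algorithm; compare
\cite{Co}, \cite{KW} and \cite[Proposition 2.18]{GNZ1}. A classification by cyclic
words is also what Nagao's amalgam decomposition \cite{Na,Se} leads one to expect,
although we do not use it. The elementary Lemmas~\ref{lem-iso}, \ref{lem-tri} and
\ref{lem-rank1}, the submodule in Lemma~\ref{lem-rank2}, and the action of $G$ come
from \cite{GNZ1}. Submodules of full rank are studied through finite-dimensional
quotients, in every rank, in \cite{GNZ2}. We include proofs of all these facts in the
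form in which we need them.

Section~\ref{sec-prelim} introduces the modules and the monoid of reduced matrices.
In Section~\ref{sec-S} we describe $\mathcal S$, and in Section~\ref{sec-modules} we
deduce the simplicity and isomorphism theorems.

\section{Preliminaries}\label{sec-prelim}

\subsection{Conventions and notation}
The ground field is $\C$. We use a basis $e,f,h$ of $\mathfrak{sl}(2)$ with
\[
[h,e]=e,\qquad [h,f]=-f,\qquad [e,f]=2h,
\]
and the Casimir element $\Omega=(2h+1)^2+4fe$. Put $R=\C[h]$. For a polynomial, vector
or matrix $A$ over $R$, write
\[
\sigma(A)=A(h-1),\qquad A^+=\sigma^{-1}(A)=A(h+1).
\]
We set $\deg0=-\infty$, and $\deg A$ is the largest degree of an entry of $A$. Shifts
do not change degrees. Matrices $A,B\in\GL_2(R)$ are \emph{$\sigma^{-1}$-similar},
written $A\sim B$, if $A=P^{-1}BP^+$ for some $P\in\GL_2(R)$. This is an equivalence
relation.

\subsection{Modules of scalar type}
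Let $M=R^{\oplus2}$ be an $\mathfrak{sl}(2)$-module on which $h$ acts by
multiplication and $\Omega$ acts by a scalar $(2\alpha-1)^2$. Then $fe$ is
multiplication by
\[
\lambda_\alpha:=-(h-\alpha+1)(h+\alpha).
\]
Since $fh=(h+1)f$, we have $f\cdot v=Fv^+$ for some matrix $F$ over $R$. The module is
of \emph{scalar type} if $F=pK$ with $p\in R$ monic and $K\in\GL_2(R)$. In this case
put $\tau_K(v)=Kv^+$. The map $\tau_K$ is bijective, and $\tau_Kg=g^+\tau_K$ for
$g\in R$. From $p\,\tau_K\,e=\lambda_\alpha$ we see that $\lambda_\alpha=pq$ for some
$q\in R$, and that
\begin{equation}\label{eq-action}
f\cdot v=p\,\tau_K(v),\qquad e\cdot v=\tau_K^{-1}(qv).
\end{equation}
Conversely, \eqref{eq-action} defines a module of scalar type whenever $p$ is monic and
$pq=\lambda_\alpha$, because $\sigma(\lambda_\alpha)-\lambda_\alpha=2h$. Replacing
$\alpha$ by $1-\alpha$ interchanges the two linear factors of $\lambda_\alpha$. Thus
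there are three possibilities, which we label as in \cite{GNZ1}:
\[
\begin{array}{c|ccc}
\mathbf a&(2,0,0)&(0,2,0)&(0,0,2)\\ \hline
p&1&h-\alpha+1&-\lambda_\alpha\\
q&\lambda_\alpha&-(h+\alpha)&-1
\end{array}
\]
The resulting module is $M(\alpha,\mathbf a,K)$. From now on $\mathbf a$ and
$\mathbf b$ denote triples from this table.

\begin{lemma}\label{lem-iso}
We have $M(\alpha,\mathbf a,K)\simeq M(\beta,\mathbf b,K')$ if and only if $K\sim K'$,
$\mathbf a=\mathbf b$, and
\begin{equation}\label{eq-alpha}
\beta=\alpha\ \text{ if }\mathbf a=(0,2,0),\qquad
\beta\in\{\alpha,1-\alpha\}\ \text{ otherwise.}
\end{equation}
\end{lemma}

\begin{proof}
The conditions $\mathbf a=\mathbf b$ and \eqref{eq-alpha} say exactly that the two
modules have the same pair $(p,q)$. They are necessary, because $fM=pM$ and $fe=pq$.
Assume that they hold. An isomorphism from the second module to the first is
$R$-linear, so it is given by some $P\in\GL_2(R)$. By \eqref{eq-action}, such a $P$
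commutes with $e$ and $f$ if and only if $P\tau_{K'}=\tau_KP$, that is, $PK'=KP^+$.
\end{proof}

\subsection{Reduced matrices in $\GL_2(\C[h])$}

\begin{definition}
A matrix $A=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\GL_2(R)$ is
\emph{reduced} if $\deg a>\deg b$ and $\deg a>\deg c$.
\end{definition}

Let $A$ be reduced. If $\deg a=0$, then $A$ is a constant diagonal matrix. If
$\deg a>0$, then $b\neq0$, since $a$ is not a unit. In that case $ad=bc+\det A$ has
degree less than $\deg a+\deg b$. Hence
\begin{equation}\label{eq-d}
\deg d<\deg b\qquad\text{if $A$ is reduced and nonconstant.}
\end{equation}
In both cases $\deg A=\deg a$.

\begin{lemma}\label{lem-monoid}
Let $A$ and $A'$ be reduced.
\begin{enumerate}
\item[(i)] The product $AA'$ is reduced, and $\deg AA'=\deg A+\deg A'$.
\item[(ii)] If $A$ is nonconstant, then there is a unique factorization $A=A_1E(u)$
with $A_1$ reduced and $u\in R$. Moreover, $u\notin\C$ and $\deg A_1<\deg A$.
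\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $(1,1)$, $(1,2)$ and $(2,1)$ entries of $AA'$ are $aa'+bc'$, $ab'+bd'$ and
$ca'+dc'$. The term $aa'$ has degree $\deg A+\deg A'$, and the other five terms have
smaller degree.

(ii) We have
\[
AE(u)^{-1}=\begin{pmatrix}b&ub-a\\d&ud-c\end{pmatrix}.
\]
By \eqref{eq-d}, this matrix is reduced if and only if $\deg(ub-a)<\deg b$, that is, if
and only if $u$ is the quotient in the division of $a$ by $b$. Then
$\deg u=\deg a-\deg b>0$ and $\deg A_1=\deg b<\deg A$.
\end{proof}

For $k\geq0$ let $\mathcal P_k=(\C^*)^2\times(R\setminus\C)^k$. For
$X=(\beta_1,\beta_2,u_1,\dots,u_k)\in\mathcal P_k$ put
\[
\bE(X)=\diag(\beta_1,\beta_2)E(u_1)\cdots E(u_k).
\]

\begin{corollary}\label{cor-words}
The map $X\mapsto\bE(X)$ is a bijection from $\bigsqcup_{k\geq0}\mathcal P_k$ onto the
set of reduced matrices. The matrix $\bE(X)$ is constant only for $X\in\mathcal P_0$.
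\end{corollary}

\begin{proof}
Each factor of $\bE(X)$ is reduced. By Lemma~\ref{lem-monoid}(i), $\bE(X)$ is reduced
of degree $\sum_i\deg u_i$. Bijectivity follows from Lemma~\ref{lem-monoid}(ii) by
induction on the degree.
\end{proof}

\section{The set $\mathcal S$}\label{sec-S}

Recall that $\mathcal S$ consists of the matrices in $\GL_2(R)$ that are not
$\sigma^{-1}$-similar to a constant diagonal matrix. To describe it, we first find a
reduced matrix in each class. For $U=\begin{psmallmatrix}1&w\\0&1\end{psmallmatrix}$
with $w\in R$ we have
\begin{equation}\label{eq-U}
U^{-1}\begin{pmatrix}a&b\\c&d\end{pmatrix}U^+
=\begin{pmatrix}a-cw&\ b+aw^+-dw-cww^+\\c&d+cw^+\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem-tri}
An upper triangular matrix in $\GL_2(R)$ is $\sigma^{-1}$-similar to a constant
diagonal matrix.
\end{lemma}

\begin{proof}
Here $c=0$ and $a,d\in\C^*$. The linear map $w\mapsto aw^+-dw$ sends $h^n$ to a
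polynomial of degree $n$ if $a\neq d$, and of degree $n-1$ if $a=d$ and $n\geq1$. It is
therefore surjective on $R$. Apply \eqref{eq-U} with $aw^+-dw=-b$.
\end{proof}

\begin{proposition}\label{prop-exist}
Every matrix in $\GL_2(R)$ is $\sigma^{-1}$-similar to a reduced matrix.
\end{proposition}

\begin{proof}
In the given class choose $K=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$ with
$\deg c$ minimal. By Lemma~\ref{lem-tri} we may assume that $c\neq0$. By \eqref{eq-U}
and division with remainder, we may arrange that $\deg d<\deg c$ without changing $c$.
Conjugation by $\begin{psmallmatrix}0&1\\1&0\end{psmallmatrix}$ interchanges $b$ and
$c$, so minimality gives $\deg c\leq\deg b$.

Suppose that $\deg a\leq\deg b$. Then $\deg ad<\deg bc$, so $\deg bc=\deg\det K=0$.
Hence $K$ is constant. It is then conjugate in $\GL_2(\C)$ to an upper triangular
matrix, contrary to the minimality of $\deg c$. Therefore $\deg a>\deg b\geq\deg c$,
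and $K$ is reduced.
\end{proof}

The next proposition controls all $\sigma^{-1}$-similarities between reduced matrices.

\begin{proposition}\label{prop-key}
Let $A$ and $B$ be reduced and not both constant. If $P\in\GL_2(R)$ satisfies
$PA=BP^+$, then $P$ or $P^{-1}$ is reduced.
\end{proposition}

\begin{proof}
Write $A=(a_{ij})$, $B=(b_{ij})$, $P=(p_{ij})$, and put $m=\deg P$ and
$s=\deg A+\deg B>0$. The $(2,1)$ entry of $P^+=B^{-1}PA$ and the $(1,2)$ entry of
$P=BP^+A^{-1}$ give
\begin{align*}
(\det B)\,p_{21}^+&=b_{11}p_{21}a_{11}
 +b_{11}p_{22}a_{21}-b_{21}p_{11}a_{11}-b_{21}p_{12}a_{21},\\
(\det A)\,p_{12}&=b_{11}p_{12}^+a_{11}
 -b_{11}p_{11}^+a_{12}+b_{12}p_{22}^+a_{11}-b_{12}p_{21}^+a_{12}.
\end{align*}
In each line the left side has degree at most $m<m+s$. The last three terms on the
right also have degree less than $m+s$, since each contains an off-diagonal entry of
$A$ or $B$. So the first term on the right has degree less than $m+s$ as well. As
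$\deg(b_{11}a_{11})=s$, this means that
\[
\deg p_{21}<m\qquad\text{and}\qquad\deg p_{12}<m.
\]
Consequently $p_{11}$ or $p_{22}$ has degree $m$. In the first case $P$ is reduced. In
the second case
$P^{-1}=(\det P)^{-1}\begin{psmallmatrix}p_{22}&-p_{12}\\-p_{21}&p_{11}\end{psmallmatrix}$
is reduced.
\end{proof}

\begin{corollary}\label{cor-key}
Let $A\sim B$ be reduced and not both constant. After interchanging $A$ and $B$ if
necessary, $PA=BP^+$ for some reduced $P$. In particular, $\deg A=\deg B$.
\end{corollary}

\begin{proof}
The equation $PA=BP^+$ is equivalent to $P^{-1}B=A(P^{-1})^+$, so the first claim
follows from Proposition~\ref{prop-key}. For the second, take degrees and use
Lemma~\ref{lem-monoid}(i).
\end{proof}

\begin{theorem}\label{thm-S}
A matrix $K\in\GL_2(\C[h])$ belongs to $\mathcal S$ if and only if $K\sim\bE(X)$ for
some $X\in\mathcal P_k$ with $k\geq1$.
\end{theorem}

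\begin{proof}
By Proposition~\ref{prop-exist} and Corollary~\ref{cor-words}, every $K$ is
$\sigma^{-1}$-similar to some $\bE(X)$ with $X\in\mathcal P_k$ and $k\geq0$. If
$K\in\mathcal S$, then $k\neq0$. Conversely, if $k\geq1$, then $\deg\bE(X)>0$. Constant
diagonal matrices are reduced of degree $0$, so by Corollary~\ref{cor-key} none of them
is $\sigma^{-1}$-similar to $\bE(X)$.
\end{proof}

\section{The simple scalar-type modules of rank 2}\label{sec-modules}

\subsection{Simplicity criteria}
Let $M=M(\alpha,\mathbf a,K)$. Since $R$ is a principal ideal domain, a nonzero
submodule of $M$ is $R$-free of rank $1$ or $2$. We treat the two ranks in turn.

\begin{lemma}\label{lem-rank1}
The module $M$ has a submodule of rank $1$ if and only if $K\notin\mathcal S$.
\end{lemma}

\begin{proof}
If $K\notin\mathcal S$, we may take $K$ diagonal by Lemma~\ref{lem-iso}, and then
$R\oplus0$ is a submodule. Conversely, let $N$ be a submodule of rank $1$. After a
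change of $R$-basis, which replaces $K$ by a $\sigma^{-1}$-similar matrix, we have
$N=gR\oplus0$ with $0\neq g\in R$. The second coordinate of $f\cdot(g,0)^{\mathsf T}$ is
$p\,g^+K_{21}$, so $K_{21}=0$. By Lemma~\ref{lem-tri}, $K\notin\mathcal S$.
\end{proof}

\begin{lemma}\label{lem-rank2}
The module $M$ has a proper submodule of rank $2$ if and only if $\mathbf a=(0,2,0)$
and $\alpha\in1+\frac12\Z_{\geq0}$.
\end{lemma}

\begin{proof}
A proper submodule of rank $2$ has finite codimension. If there is one, then $M$ has a
simple quotient $L$ of some finite dimension $n+1$. On $L$ the operators $e$ and $f$
are nilpotent, so neither is surjective on $M$. By \eqref{eq-action}, neither $p$ nor
$q$ is constant, that is, $\mathbf a=(0,2,0)$. Now $fM=pM$ gives $fL=(h-\alpha+1)L$.
Since $h$ acts on the one-dimensional space $L/fL$ by the highest weight $n/2$, we
obtain $\alpha=1+n/2$.

Conversely, let $\mathbf a=(0,2,0)$ and $\alpha=1+n/2$ with $n\in\Z_{\geq0}$. The
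nonconstant polynomial $g=\prod_{j=0}^{n}(h-\frac n2+j)$ satisfies $pg^+=-qg$. Hence
\[
f\cdot gM=pg^+M\subset gM,\qquad
e\cdot gM=\tau_K^{-1}(qgM)\subset\tau_K^{-1}(g^+M)=gM,
\]
and $gM$ is a proper submodule of rank $2$.
\end{proof}

The two lemmas together give the simplicity criterion.

\begin{theorem}\label{thm-simple}
The module $M(\alpha,\mathbf a,K)$ is simple if and only if $K\in\mathcal S$ and one of
the following holds:
\begin{enumerate}
\item[(i)] $\mathbf a=(2,0,0)$ or $\mathbf a=(0,0,2)$;
\item[(ii)] $\mathbf a=(0,2,0)$ and $\alpha\notin1+\frac12\Z_{\geq0}$.\qed
\end{enumerate}
\end{theorem}

\subsection{The group $G$ and the isomorphism theorem}
Fix $k\geq1$. Let $r\in\{0,1\}$ be the parity of $k$, and put
$\varepsilon_i=(-1)^{k-i+1}$. Following \cite[Definition 4.6]{GNZ1}, for
$X=(\beta_1,\beta_2,u_1,\dots,u_k)\in\mathcal P_k$ and $\eta\in\C^*$ we set
\begin{align*}
TX&=\bigl(\beta_2,\ \beta_1,\ \tfrac{\beta_1}{\beta_2}\sigma(u_k),\ u_1,\dots,u_{k-1}\bigr),\\
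S_\eta X&=\bigl(\eta^{r}\beta_1,\ \eta^{-r}\beta_2,\
 \eta^{\varepsilon_1}u_1,\dots,\eta^{\varepsilon_k}u_k\bigr).
\end{align*}
These maps are bijections of $\mathcal P_k$. Substitution gives
$S_\eta S_\zeta=S_{\eta\zeta}$ and $TS_\eta=S_{\eta^{-1}}T$. Thus
$(\eta,n)\mapsto S_\eta T^n$ is an action of $G=\C^*\rtimes\Z$, where $1\in\Z$ acts on
$\C^*$ by inversion. Moving diagonal factors to the left by the rule
$E(u)\diag(x,y)=\diag(y,x)E(\frac xy u)$, we find
\begin{align}
\bE(S_\eta X)&=D^{-1}\,\bE(X)\,D\qquad\text{for }D=\diag(\rho,\rho\eta),\ \rho\in\C^*,
 \label{eq-S}\\
\bE(TX)&=E(\sigma(u_k))\,\bE(X)\,E(u_k)^{-1}.\label{eq-T}
\end{align}

\begin{proposition}\label{prop-orbits}
Let $X\in\mathcal P_k$ and $Y\in\mathcal P_l$ with $k,l\geq1$. Then $\bE(X)\sim\bE(Y)$
if and only if $k=l$ and $X$, $Y$ lie in the same $G$-orbit.
\end{proposition}

\begin{proof}
Both \eqref{eq-S} and \eqref{eq-T} are $\sigma^{-1}$-similarities, which proves the
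``if'' part. For the converse, Corollary~\ref{cor-key} and symmetry allow us to assume
that
\[
P\,\bE(X)=\bE(Y)\,P^+\qquad\text{with $P$ reduced.}
\]
We use induction on $\deg P$. If $P$ is constant, then it is diagonal, and $X=S_\eta Y$
for some $\eta$ by \eqref{eq-S} and Corollary~\ref{cor-words}.

Otherwise write $P=P_1E(w)$ and $\bE(X)=A_1E(u_k)$ with $P_1$ and $A_1$ reduced and
$\deg P_1<\deg P$. The equation becomes
\[
(PA_1)\,E(u_k)=\bigl(\bE(Y)P_1^+\bigr)\,E(w^+).
\]
The two bracketed matrices are reduced, and the common value of the two sides is reduced
and nonconstant. The uniqueness in Lemma~\ref{lem-monoid}(ii) gives $w^+=u_k$ and
$PA_1=\bE(Y)P_1^+$. By \eqref{eq-T}, $PA_1=P_1E(\sigma(u_k))A_1=P_1\bE(TX)$. Hence
\[
P_1\,\bE(TX)=\bE(Y)\,P_1^+,
\]
and the induction hypothesis applies to $TX$ and $Y$.
\end{proof}

\begin{theorem}\label{thm-iso}
Let $X\in\mathcal P_k$ and $Y\in\mathcal P_l$ with $k,l\geq1$. Then
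\[
M(\alpha,\mathbf a,\bE(X))\simeq M(\beta,\mathbf b,\bE(Y))
\]
if and only if $\mathbf a=\mathbf b$, condition \eqref{eq-alpha} holds, $k=l$, and $X$,
$Y$ lie in the same $G$-orbit.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem-iso} and Proposition~\ref{prop-orbits}.
\end{proof}

Theorems~\ref{thm-S}, \ref{thm-simple} and \ref{thm-iso} now yield the classification.

\begin{corollary}\label{cor-class}
Fix $\alpha$ and $\mathbf a$ satisfying {\rm(i)} or {\rm(ii)} of
Theorem~\ref{thm-simple}. Then $X\mapsto M(\alpha,\mathbf a,\bE(X))$ induces a bijection
from $\bigsqcup_{k\geq1}\mathcal P_k/G$ onto the set of isomorphism classes of simple
modules of the form $M(\alpha,\mathbf a,K)$.\qed
\end{corollary}

\begin{remark}\label{rem-correction}
In \cite[Theorem 4.12]{GNZ1} the condition $\alpha=\beta$ appears in place of
\eqref{eq-alpha}. For $\mathbf a\neq(0,2,0)$, however, $M(\alpha,\mathbf a,K)$ and
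$M(1-\alpha,\mathbf a,K)$ are the same module, in agreement with
\cite[Theorem 2.3]{GNZ1}. The two statements coincide once a representative of each pair
$\{\alpha,1-\alpha\}$ is fixed for these two triples. Also, our $\mathcal P_k$ contains
only tuples of nonconstant polynomials, as the bijection in Corollary~\ref{cor-class}
requires.
\end{remark}

\begin{thebibliography}{GNZ2}

\bibitem[Ar]{Ar} E.~Artin, \emph{Quadratische K\"orper im Gebiete der h\"oheren
Kongruenzen I}, Math. Z. \textbf{19} (1924), 153--206.

\bibitem[Bl]{Bl} R.~Block, \emph{The irreducible representations of the Lie algebra
$\mathfrak{sl}(2)$ and of the Weyl algebra}, Adv. Math. \textbf{39} (1981), 69--110.

\bibitem[Co]{Co} P.~M.~Cohn, \emph{On the structure of the $\GL_2$ of a ring}, Publ.
Math. IH\'ES \textbf{30} (1966), 5--53.

\bibitem[GKM]{GKM} D.~Grantcharov, L.~K\v{r}i\v{z}ka, V.~Mazorchuk, \emph{Simple
$\mathfrak{sl}_2$-modules that are torsion free $U(\mathfrak h)$-modules of rank $1$},
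arXiv:2603.04303.

\bibitem[GNZ1]{GNZ1} D.~Grantcharov, K.~Nguyen, K.~Zhao, \emph{A family of simple
$U(\mathfrak h)$-free modules of rank $2$ over $\mathfrak{sl}(2)$}, arXiv:2601.21197.

\bibitem[GNZ2]{GNZ2} D.~Grantcharov, K.~Nguyen, K.~Zhao, \emph{On $U(\mathfrak h)$-free
modules of finite rank over $\mathfrak{sl}(2)$}, arXiv:2606.28096.

\bibitem[GI]{GI} F.~Grunewald, N.~Iyudu, \emph{The conjugacy problem for two-by-two
matrices over polynomial rings}, arXiv:0801.3011.

\bibitem[KW]{KW} M.~Kaltenb\"ack, H.~Woracek, \emph{Unique prime factorization in a
partial semigroup of matrix-polynomials}, Discuss. Math. Gen. Algebra Appl. \textbf{26}
(2006), 21--43.

\bibitem[Ka]{Ka} O.~Karpenkov, \emph{Continued fraction approach to Gauss reduction
theory}, arXiv:2107.02687.

\bibitem[MX]{MX} V.~Mazorchuk, S.~Xu, \emph{Simple gradable $\C[h]$-torsion free
$\mathfrak{sl}_2$-modules}, arXiv:2606.19028.

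\bibitem[Na]{Na} H.~Nagao, \emph{On $\GL(2,K[x])$}, J. Inst. Polytech. Osaka City Univ.
Ser. A \textbf{10} (1959), 117--121.

\bibitem[Ni]{Ni} J.~Nilsson, \emph{Simple $\mathfrak{sl}_{n+1}$-module structures on
$U(\mathfrak h)$}, J. Algebra \textbf{424} (2015), 294--329.

\bibitem[MP]{MP} F.~J.~Plaza Mart\'in, C.~Tejero Prieto, \emph{Construction of simple
non-weight $\mathfrak{sl}(2)$-modules of arbitrary rank}, arXiv:1602.00996.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
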